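# Optimal packings of five equal circles on any flat torus, and of any number of circles on thin tori

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Identify the plane with ℂ, write a·b for the real inner product, and put ζ = e^{i60°}. Every flat torus is similar to ℂ/(ℤ+ℤω) for some

$$\omega=x+iy\in\mathcal F=\{0\le x\le \tfrac12,\ y>0,\ |\omega|\ge1\}.$$

Let d_n(ω) = 2r_n(x,y) be the largest diameter of n equal circles that can be packed on this torus. It is continuous in ω.

An *n-packing* of a lattice Λ is a Λ-invariant set of centres with n orbits and mutual distances at least 1. Thus 1/d_n(ω) is the least L for which the lattice with basis

$$v_1=L,\qquad v_2=X+iY=L\omega$$

has an n-packing. A packing for this least L is called *optimal*.

**Previous results.** Brandt, Dickinson, Ellsworth, Kenkel and Smith [1] determined d_n on all of 𝓕 for n ≤ 4. This extended work of Przeworski [9] (n = 2) and Heppes [7] (rectangular tori). For larger n, the square torus has been solved for n = 5 [4], for n = 6, 7, 8 [8], and numerically for n = 9 [10]. The triangular torus has been solved for n ≤ 6 [5]. To my knowledge, no case n ≥ 5 has been solved on all tori, or even on all rectangular tori.

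We prove two extensions of [1], both without computer assistance. The first holds for every n. The second settles n = 5 on every torus.

### Any number of circles

For 1 ≤ L ≤ 2, write L = 2cos α with 0 ≤ α ≤ 60°. Let ‖ξ‖ be the distance from ξ to Lℤ, and put

$$\ell=\cos\alpha,\quad h=\sin\alpha,\quad s=\cos(\alpha+60^\circ),\quad H=\sin(\alpha+60^\circ),$$

$$f(\xi)=\sqrt{1-\|\xi\|^2},\qquad g(\xi)=\max\{f(\xi),\,h+f(\xi-\ell)\}.$$

**Theorem 1.** Let n ≥ 2 and Y > 0. In each case below, the lattice with basis L, X+iY has an n-packing if and only if Y ≥ Y_n(L,X).

(a) If 1 ≤ L ≤ √3, then Y_n = (n−1)h + f(X−(n−1)ℓ).

(b) If √3 ≤ L ≤ 2 and n = 2k, then Y_n = (k−1)H + min_j g(X−js), where j ∈ {1−k, 3−k, …, k−1}.

(c) If √3 ≤ L ≤ 2, n = 2k+1 and ‖X‖ ≤ ℓ−(k+1)s, then Y_n = kH + f(‖X‖+ks).

**Corollary 2.** Let n ≥ 3. Put x_n = x for odd n and x_n = ½−x for even n.

(i) If y ≥ (n−1)√3/2 + √(1−x_n²), then d_n = 1.

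(ii) If y is at most that bound and at least (n−1)/(2√3) + √(⅓−x_n²), then d_n = ½√(1+t²), where

$$t=\frac{2(n-1)y-\sqrt{4y^2+n(n-2)(1-4x_n^2)}}{n(n-2)}.$$

(iii) Let n = 2k+1. Suppose y is at most the lower bound in (ii) and at least (k²+k+1+(k−1)x)/(√3(k+1)). Put t₀ = (4x+k−1)/(√3(k+1)). Then d_n = ½√(1+t²), where t is the unique solution in [t₀, 1/√3] of

$$4y=k(\sqrt3+t)+\sqrt{4+4t^2-\big(4x+k(1-\sqrt3\,t)\big)^2}.\tag{1}$$

(iv) Let n be even and d_n ≥ ½, which holds whenever y ≥ ½+(n−2)√3/8. Then 1/d_n is the least L ∈ [1,2] with Ly ≥ Y_n(L,Lx).

For n = 3, parts (i)–(iii) cover 𝓕. For n = 2, 4 one always has d_n ≥ ½. So the optimal radii of [1] are all determined by Theorem 1.

### Five circles

We need two compact families of triangles.

**Family 𝓜.** Take unit vectors e_j = e^{iφ_j} with 1+e₁+e₂+e₃+e₄ = 0 and

$$\varphi_1\in[0^\circ,60^\circ],\quad\varphi_2\in[120^\circ,180^\circ],\quad\varphi_3\in[180^\circ,240^\circ],\quad\varphi_4\in[240^\circ,300^\circ].$$

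The triangle has vertices 0, λ = ζ+e₁+e₂ and μ = 1+e₁−e₃.

**Family 𝓣.** For j ∈ ℤ/3 take δ_j, ε_j ∈ [30°,90°], and put

$$D_j=\zeta^{2j}\big(\tfrac1{\sqrt3}+e^{-i\delta_j}\big),\qquad E_j=\zeta^{2j}\big(\tfrac1{\sqrt3}+e^{i\varepsilon_j}\big).$$

Require D₀+E₁ = D₁+E₂ = D₂+E₀. The triangle is D₀D₁D₂.

Let K = 3|ω|²−8x−3. Let w₋(p,q,m) be the smaller root of

$$\Phi_{p,q,m}(w)=(81p+49q-126m)w^2-2(31pq+7q^2+18pm-16qm-36m^2)w+q(p+q+2m)(4p+q-4m).$$

**Theorem 3.** The following six regions cover 𝓕, and d₅ is as stated in each.

| Region | Condition | d₅(ω) |
|---|---|---|
| R₁ | K ≤ 2√3y−5 | 1/L, for the least L such that the triangle 0, L, Lω is congruent to a member of 𝓜∪𝓣 |
| R₂ | 2√3y−5 ≤ K ≤ 0 | $\sqrt{w_-(x^2+y^2,\,1,\,x)}$ |
| R₃ | K ≥ 0 and 3√3y ≤ 7+x | $\sqrt{w_-(1,\,x^2+y^2,\,-x)}$ |
| R₄ | (7+x)/(3√3) ≤ y ≤ 2/√3+√(⅓−x²) | $\frac12\sqrt{1+t_4^2}$ |
| R₅ | 2/√3+√(⅓−x²) ≤ y ≤ 2√3+√(1−x²) | $\frac12\sqrt{1+t_5^2}$ |
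| R₆ | y ≥ 2√3+√(1−x²) | 1 |

Here

$$t_4=\frac{2\sqrt3x+2y-\sqrt{8\sqrt3xy-8y^2-12x+12\sqrt3y-9}}3,\qquad t_5=\frac{8y-\sqrt{4y^2+15-60x^2}}{15}.$$

The region R₁ is a small corner of 𝓕 containing the triangular torus and no rectangular torus. There the answer is the extremal solution of explicit algebraic systems, and I do not give it in radicals. For n ≥ 6, only the ranges in Theorem 1 are treated.

**Sources of the methods.** Contact graphs are used as in [1,4,8], and the contact count in Lemma 5 is Connelly's (see [2]). The flip in Lemma 6 is Danzer's device [3]. Section 2 is in the spirit of work on packings in narrow strips (see [6]). We also use Thue's theorem: a lattice with a 5-packing has covolume at least 5√3/2.

## 2. Proof of Theorem 1 and Corollary 2

We use the following **concavity principle**. Suppose an L-periodic continuous function is concave between consecutive points of a nonempty discrete L-periodic set of *cusps*. Consider the sum of its values at ξ₁,…,ξ_k, with Σξ_j prescribed. Then the minimum is attained with all but at most one ξ_j at cusps. Indeed, if two are not at cusps, move them in opposite directions. For one of the two choices of direction, the sum does not increase before one of them reaches a cusp.

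The function f has cusps at ℓ+Lℤ, with value h.

For L ≥ √3 we have ℓ−s = cos(60°−α) and H−h = sin(60°−α). Hence g = f where ‖ξ‖ ≤ s, and g(ξ) = h+f(ξ−ℓ) where ‖ξ‖ ≥ s. So g has cusps at ±s+Lℤ, with value H, and it increases with ‖ξ‖ on [s,ℓ].

**Necessity.** List the centres modulo v₁ in order of height, so that Z_{j+n} = Z_j+v₂. Call Z_{j+1}−Z_j = (ξ_j,z_j) a *step*. Any n consecutive steps sum to (X,Y) modulo v₁, and z_j ≥ f(ξ_j). The concavity principle gives (a).

Now let L ≥ √3. The sum (ξ,z) of two consecutive steps satisfies z ≥ f(ξ). By the principle it also satisfies z ≥ h+f(ξ−ℓ). Thus z ≥ g(ξ). Grouping the steps in pairs and applying the principle to g gives (b).

Let n = 2k+1 and σ = (ℓ,h). Call a step c *tall* if c+σ lies on or above the graph of g. If some step is tall, add σ to it and group the other steps in consecutive pairs. This gives, with no restriction on X,

$$Y\ge kH-h+\min_{j\in\{-k,\,2-k,\,\dots,\,k\}}g(X+\ell-js).\tag{2}$$

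In case (c), τ := ‖X+ℓ‖ = ℓ−‖X‖ is at least (k+1)s. So the minimum in (2) equals g(τ−ks), and (2) is the required bound.

Suppose instead that no step is tall. Then τ_j := ‖ξ_j+ℓ‖ < s for all j, and Στ_j ≥ τ. The function χ(ξ) = f(ξ−ℓ)−h is concave and nonnegative on [0,ℓ], with χ(0) = 0 and χ(s) = H−2h. Since τ−ks ≥ s,

$$Y-nh\ge\sum\chi(\tau_j)\ge\frac{\tau\,\chi(s)}s\ge k\chi(s)+\chi(\tau-ks).$$

This is again the bound in (c).

**Sufficiency.** For (a), use n−1 steps σ and one step on or above the graph of f. Any two consecutive steps rise by at least 2h ≥ 1, so this is a packing.

For (b) and (c), choose vectors w_j on the graph of g that attain the minimum, and raise one of them if Y > Y_n. Put c_j = w_j−σ, and repeat periodically the steps

$$\sigma,c_1,\dots,\sigma,c_k\quad\text{in (b)},\qquad c_0,\sigma,c_1,\dots,\sigma,c_k\quad\text{in (c)}.$$

By the definition of g, both c_j and c_j+σ lie on or above the graph of f. So does σ+c_j+σ ≡ c_j+(0,2h). Every other run of at least two steps contains two of the c_j, and so rises by at least 2(H−h) ≥ 1. This proves Theorem 1. ∎

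**Proof of Corollary 2.** Put t = tan α. Then

$$1/L^2=(1+t^2)/4,\quad h/L=t/2,\quad s/L=(1-\sqrt3t)/4,\quad H/L=(\sqrt3+t)/4.$$

Condition (a) becomes y ≥ (n−1)t/2 + √((1+t²)/4−x_n²), for 1/√3 ≤ t ≤ √3. Case (c) applies for t₀ ≤ t ≤ 1/√3, and becomes (1) with "≥".

Both right-hand sides increase strictly with t, and their endpoint values give the stated bounds on y. Dilating a packing by a factor greater than 1 gives a packing, so (i)–(iii) follow. Part (iv) follows from (a), (b) and Y_n(2,X) ≤ (k−1)√3/2+1. ∎

For n = 5, parts (i)–(iii) give Theorem 3 in R₄, R₅ and R₆.

## 3. Four lemmas

The *contact graph* G of a packing is the graph on the torus whose edges are the unit segments between centres.

**Lemma 4.** Let ω ∈ 𝓕, and suppose that a 5-packing of ℤv₁+ℤv₂ has a loop or a double edge. Then |v₂| ≥ √7 and Y ≥ 5/2. Moreover, Y = 5/2 only if L = √3.

*Proof.* If L ≤ √3, then Y ≥ 4h+√(1−X²) with √(1−X²) ≥ h ≥ ½. So Y ≥ 5h and |v₂|² ≥ 1+24h², as required.

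Let L > √3. Then there is a double edge, which gives a nonzero lattice vector of length at most 2. Thus L ≤ 2. The covolume exceeds 4, so this vector is ±v₁, and two centres differ by σ modulo v₁. Two consecutive steps rise by at least H > h, so σ is itself a step. The next step is then tall, and (2) holds with k = 2.

Hence v₂ lies on or above an upper arc of a unit circle whose centre has positive height. The endpoints of this arc have abscissae congruent to ℓ±s or ℓ±3s modulo L, and height

$$Y_0=3H-h=\tfrac12(3\sqrt3\cos\alpha+\sin\alpha).$$

By concavity in α, we have Y₀ > 5/2 for 0 ≤ α < 30°.

The distance from the origin to the arc is least at an endpoint. Since 0 ≤ 2s ≤ ℓ, we have |ℓ−3s| ≤ ℓ−s. Therefore

$$|v_2|^2\ge(3s-\ell)^2+Y_0^2=|3\zeta-1|^2=7.\qquad∎$$

**Lemma 5.** If an optimal 5-packing has a simple contact graph G, then G is K₅ or K₅ minus an edge. At no vertex do all edge directions lie in a closed half-plane.

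*Proof.* Call a set of circles *stuck* if its internal contacts cannot all be removed by arbitrarily small displacements. The whole packing is stuck, by optimality. Take a minimal stuck set, with k circles. There are no loops, so k ≥ 2.

Suppose that nonconstant velocities V_i satisfy (V_i−V_j)·(Z_i−Z_j) ≥ 0 for all contacts in this set. A short linear motion then breaks every contact between circles of different velocities. By minimality, the contacts within each class of equal velocity can also be removed. This is a contradiction.

So these linear inequalities have only the zero solution in the (2k−2)-dimensional space of velocities modulo translations. There must be at least 2k−1 of them. Now k(k−1)/2 ≥ 2k−1 forces k = 5, with at least nine edges. A vertex with all its edges in a closed half-plane would give a nonconstant solution. ∎

We repeatedly use an elementary fact:

> (∗) A point at distance at least 1 from both ends of a unit segment is at distance at least √3/2 from the segment.

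In particular, contact edges do not cross.

In the situation of Lemma 5, all corners are less than 180°, so the faces lift to convex polygons. A contractible 3-cycle bounds an equilateral triangle. A contractible 4-cycle bounds a rhombus with angles in [60°,120°]. Neither contains another centre. The following are therefore impossible:

- **(F1)** a vertex of degree 3 lying on two triangles, or on a triangle and a rhombus;
- **(F2)** a vertex of degree 4 lying on three triangles.

**Lemma 6 (flip).** In this situation, let U, V, W be consecutive vertices of a lifted non-triangular face F, and put V\* = U+W−V. Suppose V\* is at distance at least 1 from all vertices of F other than V. Then every centre that is not a vertex of F is at distance greater than 1 from V\*. In particular, replacing the orbit of V by that of V\* gives another optimal packing.

*Proof.* The point V\* is the reflection of V in the line UW. Since |U−W| > 1, it is at distance less than √3/2 from the midpoint of UW. By (∗), the segment from this midpoint to V\* meets no edge of F. So V\* ∈ F.

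Let Z be a centre outside F with |Z−V\*| ≤ 1. If Z lies in the closed half-plane bounded by UW that contains V, then 1 ≤ |Z−V| ≤ |Z−V\*| ≤ 1. This forces Z ∈ {U,W}, which is false. Otherwise the segment V\*Z meets an edge of F not incident to V. Then (∗) gives |Z−V\*| ≥ √3, again a contradiction. ∎

**Lemma 7.** In a convex equilateral pentagon with all angles in [60°,180°], any two adjacent angles have sum in [180°,240°].

*Proof.* Normalize three consecutive edges to be e^{−iκ}, e^{iφ}, e^{iκ}, with 0 ≤ φ ≤ κ and κ+φ ≤ 120°. The two angles between them have sum 360°−2κ.

The sum of these edges is a diagonal, so its squared length 1+4cos κ(cos κ+cos φ) is at least 1. Since cos κ+cos φ > 0, we get κ ≤ 90°.

Suppose κ < 60°. The other two edges are then −e^{−iξ} and −e^{iξ′} with ξ, ξ′ ∈ [0°,180°]. The pentagon closes up, so

$$\sin\xi'=\sin\xi+\sin\varphi,\qquad 2\cos\kappa+\cos\varphi=\cos\xi+\cos\xi'.$$

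The first equation gives cos ξ′ ≤ cos φ. The second then gives 2cos κ ≤ 1, a contradiction. ∎

## 4. Classification of the simple contact graphs

Define a family **𝓠** of lattice bases by

$$a=1+u+u',\quad b=u-2,\qquad u=e^{i\psi},\quad u'=e^{i\psi'},\quad 60^\circ\le\psi'\le\psi\le120^\circ.$$

**Proposition 8.** Suppose an optimal 5-packing has a simple contact graph. Then, up to isometry, its lattice has a basis in 𝓠 or is generated by the sides of a triangle in 𝓜∪𝓣. Conversely, every lattice in these three families has a 5-packing.

*Proof.* Label the vertices A, B, C, D, E so that G contains G′ = K₅−DE. If G = K₅ and G has a contractible 3-cycle, take ABC to be such a cycle.

### Case 1: ABC is contractible

Number the six edges leaving the triangle ABC cyclically, with 1, 2 at A, with 3, 4 at B, and with 5, 6 at C. Up to symmetry, the edges going to D are {1,3,5} or {1,3,6}.

Let π record the cyclic orders of the edges at D and at E. The boundary walks of G′ other than ABC correspond to the cycles of i ↦ π(i+1). Since G′ is embedded in a torus, Euler's formula requires at least three cycles. With exactly three, all faces are discs. The eight possibilities are as follows.

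| π | Cycles of i ↦ π(i+1) |
|---|---|
| (153)(264), (135)(264), (153)(246), (136)(245) | a single cycle |
| (163)(254) | (1532)(4)(6) |
| (136)(254) | (15)(263)(4) |
| (163)(245) | mirror image of the preceding row |
| (135)(246) | (14)(25)(36) |

The first row is impossible. The second puts three triangles at C, contrary to (F2).

In the third row, the faces of G′ are ABC, BCE, the rhombus DAEC and the octagon EABDCADB. The corner of the octagon at E is at least 180°. So G = K₅, and DE is a diagonal from that corner. It cannot cut off the triangle DBE, by (F2) at B. It therefore cuts off EABD.

Deleting BC from G now gives a copy of K₅ minus an edge with face sizes 4, 4, 4, 6. This graph has no contractible 3-cycle. We take it as G′, relabel, and pass to Case 2.

In the last row, the other three faces of G′ are pentagons with angles in [60°,180°]. This remains true if DE is present, since it then divides one pentagon into a triangle and a rhombus.

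Place the vertices of ABC at T_j = ζ^{2j}/√3. Write the lifts of D and E adjacent to T_j as D_j and E_j, in the notation of 𝓣. The pentagon on T₁T₂ has vertices T₁, E₁, Z, D₂, T₂, where Z is a lift of T₀. Thus

$$Z-T_0=E_1-E_0=D_2-D_0.$$

This and its cyclic shifts are the equations of 𝓣. The angles of the pentagon, in order, are

$$150^\circ-\varepsilon_1,\quad120^\circ+\varepsilon_1-\varepsilon_0,\quad\varepsilon_0+\delta_0,\quad120^\circ+\delta_2-\delta_0,\quad150^\circ-\delta_2.\tag{3}$$

All are at least 60°, so δ_j, ε_j ≤ 90°. Lemma 7 gives δ_j, ε_j ≥ 30°. The lattice is generated by the closed walks of G′, hence by the differences D_j−D_k. This is family 𝓣.

### Case 2: ABC is not contractible

Here either G′ = G, or G′ has no contractible 3-cycle. So whenever a triangular face occurs below, we have G′ = G.

Cut the torus along ABC and lift the resulting annulus. We get a strip between a lower chain (P_j) and an upper chain (P′_j). Here P_{j+3} = P_j+v and P′_j = P_j+v′, and v, v′ is a lattice basis.

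Each lift of D or E in the strip has three edges, ending at indices that are distinct modulo 3. Two of them end on the same chain. Their indices differ by 1 or 2, since otherwise the edges would cross their translates. They therefore cut off a triangle or a rhombus, which we call the *cap*.

The third edge, the *leg*, ends on the other chain, since otherwise there would be two triangles, contrary to (F1). Apart from the two caps, the annulus has two faces, and each contains both D and E.

**(2a) Both caps lie on the same chain.** Their bases use at most three edges, so they are not both rhombi. If one is a rhombus, the two legs end at the same vertex and one remaining face is a quadrilateral. This violates (F1).

So both caps are triangles, say D on P₀P₁ and E on P₁P₂. One remaining face is the heptagon

$$E,\ P_2,\ P_3,\ D+v,\ P_2',\ P_1',\ P_0'.$$

Let β = P₁−P₀, and let δ be the leg vector from D. By Lemma 5, δ lies strictly between ζβ and ζ²β. Flip P′₁ to V\* = P′₂−β. Then

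$$|V^*-(D+v)|=|\delta-\beta|>1,\qquad|V^*-P_3|=|\delta+\zeta^2\beta|>1.$$

By symmetry, the same holds for E and P₂. Lemma 6 gives an optimal packing with a simple contact graph and a vertex of degree 2. This contradicts Lemma 5.

From now on, the cap of D is on the lower chain and the cap of E is on the upper chain.

**(2b) The legs end at congruent indices.** A leg cannot end at the middle vertex of the base of a rhombic cap. So both caps are triangles. Normalize P₁ = 0, P₂ = 1, D = ζ and E = P′₁+ζ⁻¹.

One face is the hexagon D, P₂, P₃, E, P′₁, P′₀. It is convex and equilateral, and its first and fourth edge vectors are opposite. Its edges are therefore

$$-\zeta^2,\ \beta,\ \delta,\ \zeta^2,\ -\beta,\ -\delta$$

for unit vectors β and δ. After a reflection of the configuration, we may assume 0° ≤ arg β ≤ 60°.

Flip D to V\* = P₂+δ. Its distances to P₂, E and P′₀ equal 1. Its distance to P′₁ is |β+ζ²| ≥ 1. Its distance to P₃ is |β−δ| = |P₄−E|, which exceeds 1 because G is simple.

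Lemma 6 gives an optimal packing with a simple contact graph. The edges at P′₁ now have directions 1, ζ⁻¹, −β and possibly −β−ζ². All lie in the closed lower half-plane, contradicting Lemma 5.

**(2c) The legs end at incongruent indices.** After reflecting and reindexing, we may assume that the legs of D and E end at indices congruent to 0 and 1 respectively. The face to the right of D then has 4+2N sides, where N is the number of triangular caps. The four face sizes sum to 18.

*If N = 2,* the sizes are 3, 3, 8, 4, contrary to (F1).

*If N = 1,* we may assume by symmetry that D has the triangular cap. Normalize P₁ = 0, D = 1 and P₂ = ζ⁻¹. The face to the left of D is the pentagon P₁, D, P′₃, P′₂, E. Write its edges as 1, e₁, e₂, e₃, e₄, with increasing arguments φ_j.

The rhombic cap has edges −e₃ and ζ² at E, so 180° ≤ φ₃ ≤ 240°. The remaining hexagon D, P₂, P₃, P₄, E+v, P′₃ has edges

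$$-\zeta,\ -e_2,\ -e_3,\ -e_4,\ -\zeta^{-1},\ -e_1.\tag{4}$$

Its convexity gives φ₁ ≤ 60° and φ₄ ≤ 300°. The angles of the pentagon are at least 60°, so φ₂ ≤ 180° and φ₄ ≥ 240°. Lemma 7 gives φ₂ ≥ 120°. Finally,

$$v'=\zeta+e_1+e_2=\lambda,\qquad v=\zeta^{-1}-e_2-e_3=\mu-\lambda.$$

This is family 𝓜.

*If N = 0,* there are three consecutive rhombi P₋₁P₀P₁D, DP₁EP′₀ and P′₀EP′₂P′₁. They show that P₀−P₋₁ = P₂−P₁. Normalize this vector to be −1.

After a reflection, P₁−P₀ = u = e^{iψ} and both legs are parallel to u′ = P′₀−D = e^{iψ′}, with ψ, ψ′ ∈ [60°,120°]. Then v = u−2 and v′ = 1+u+u′. The condition 1 ≤ |E−(D+v)| = |u′−(u−1)| says that u′ is not strictly between u and −1. So ψ′ ≤ ψ. This is family 𝓠. The fourth face has edges −1, u, u′, 1, −u, −u′.

### The converse

For any admissible parameters, form the four polygons described above. We check that they are convex with angles in [60°,180°], and that all their diagonals have length at least 1. We use the fact that three unit vectors in a closed half-plane have a sum of length at least 1.

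- For 𝓣, the angle bounds follow from (3).
- For 𝓠 and 𝓜, they are immediate from the parameter ranges and (4), except for φ₂−φ₁ ≤ 120°. This follows from |e₁+e₂| = |e₃+e₄+1| ≥ 1.
- The angle bounds handle all diagonals except the long diagonals of the hexagons. Each of those is a sum of three edges lying in a closed half-plane.

Glue the polygons by translations in the pattern above. The five vertex angles are positive multiples of 360°, and they sum to 5·360°. So we obtain a flat torus with the stated lattice.

Consider a segment between two vertices of the lifted tiling. It contains an edge, or it is a diagonal of a tile, or it begins and ends by crossing two different tiles. In the last case it has length at least √3, by (∗). So the vertices form a 5-packing. ∎

## 5. Metric properties of the three families

**Lemma 9.** Every triangle in 𝓜∪𝓣 is congruent to the triangle 0, v₁, v₂, where v₁ = L and v₂ = Lω, with ω ∈ 𝓕, describe the lattice it generates. Moreover, |v₁+v₂| ≥ √13.

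*Proof.* Each side is a sum of three unit vectors, so it has length at most 3. We show that each doubled median is at least √13.

This suffices. The triangle is then acute, so it is the Delaunay triangle of its lattice, which is congruent to 0, v₁, v₂. One of its doubled medians is |v₁+v₂|.

If θ, θ′ ≥ 0 and θ+θ′ ≤ 60°, then

$$|2+e^{i\theta}+e^{-i\theta'}|^2=6+4\cos\theta+4\cos\theta'+2\cos(\theta+\theta')\ge10+6\cos(\theta+\theta')\ge13.\tag{5}$$

*Family 𝓣.* Apply Lemma 7 to (3) and its cyclic shifts. This gives δ₁+ε₂ ≤ 120° and ε₁+δ₂ ≤ 120°. Put θ = ε₂−30° and θ′ = δ₁−30°. Since D₀+D₂−2D₁ = (E₂−D₁)+(D₂−E₁),

$$i(D_0+D_2-2D_1)=\big(2+e^{i\theta}+e^{-i\theta'}\big)+2\cos\!\Big(30^\circ+\frac{\varepsilon_1+\delta_2}2\Big)e^{i(\varepsilon_1-\delta_2)/2}.$$

The cosine is nonnegative. The first summand has argument in [−60°,60°], and the second has argument in [−30°,30°]. Their inner product is therefore nonnegative, and (5) gives the bound. The other two medians follow by cyclic shift.

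*Family 𝓜.* First, 2λ−μ = 2ζ²+e₂−e₄. Lemma 7 gives φ₄−φ₂ ≥ 120°, so (5) applies with θ = φ₂−120° and θ′ = 300°−φ₄.

Second, the three summands of μ lie in a 60° sector, so |μ|² ≥ 7. Two of the angles between the summands of λ are at least 60°, so |λ|² ≤ 7. Hence

$$|2\mu-\lambda|^2=|2\lambda-\mu|^2+3(|\mu|^2-|\lambda|^2)\ge13.$$

Third, λ+μ = ζ−2e₃+(e₁−e₄). By Lemma 7, |e₁−e₄| ≥ √3, and the argument of e₁−e₄ lies in [30°,90°]. Therefore

$$(\lambda+\mu)\cdot(1+3\zeta)\ge\tfrac72+5+\tfrac92=13.$$

Since |1+3ζ| = √13, we get |λ+μ| ≥ √13. ∎

**Lemma 10.** For (a,b) ∈ 𝓠, put p = |a|², q = |b|² and m = −a·b, and let Δ be the covolume. Then:

1. p, q ≤ 7 ≤ |a±b|² ≤ 13. In particular, the basis is reduced: 2|m| ≤ min(p,q).
2. |2a+b| ≤ 5 and 3(p−q) ≤ 8m.
3. 3p+2q−8m ≥ 2√3Δ, and Δ < 6.
4. One root of Φ_{p,q,m} is 1, and the other exceeds 1.4.

Moreover, the values of −a/b on 𝓠 include R₂ and {−1/ω : ω ∈ R₃}.

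*Proof.* Put c = cos ψ, c′ = cos ψ′ and γ = cos(ψ−ψ′). Then −½ ≤ c ≤ c′ ≤ ½, ½ ≤ γ ≤ 1, and γ−c ≥ cos(ψ−60°)−cos ψ ≥ ½.

(1) This follows from

$$p=3+2c+2c'+2\gamma,\quad q=5-4c,\quad|a-b|^2=10+6c',\quad|a+b|^2=6+4(\gamma-c)-2c'.$$

(2) We have |2a+b| = |3u+2u′| ≤ 5 ≤ |5+u′−u| = |a−2b|. Squaring the outer terms gives the second claim.

(3) The angle between (3+ζ)u and u′−ζ is at most 90°. So

$$|2a+(1+\zeta)b|=|(3+\zeta)u+2(u'-\zeta)|\ge\sqrt{13}\ge|a-b|.$$

Squaring gives the first claim. Also Δ = Im(āb) = 3sin ψ+2sin ψ′+sin(ψ−ψ′) < 6.

(4) The vector z = 1+u satisfies

$$|z|^2=\frac{9-q}2,\qquad z\cdot b=\frac{q-9}4,\qquad z\cdot a=\frac{2p+7-q}4.$$

The Gram determinant of a, b, z vanishes, and it expands to −Φ_{p,q,m}(1)/16. So 1 is a root.

With S = 13+12γ ≥ 19, the other root is

$$\frac{|b|^2|a-b|^2|2a+b|^2}{|9a+7b|^2}=\frac{(5-4c)(10+6c')S}{24S+50-160c-90c'}\ge\frac{(5-4c)(10+6c)S}{24S+50-250c}.$$

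This is at least 49/34 for c ≤ 0, and at least 39/27 for c ≥ 0. Both exceed 1.4.

For the last assertion, consider −a/b = (1+u+u′)/(2−u) on the parameter triangle. The corners are sent to

$$\omega_0=\tfrac12+\tfrac{5i}{2\sqrt3},\qquad\omega_1=-1/\omega_0,\qquad\omega_2=\tfrac{1+3\sqrt3\,i}7.$$

On each side, the map is a Möbius function of one unit variable. The sides are sent homeomorphically to three minor arcs:

- ψ = ψ′ to the arc ω₀ω₁ of the circle K = 0, which passes through i;
- ψ′ = 60° to the arc ω₀ω₂ of the circle K = 2√3y−5;
- ψ = 120° to the arc ω₁ω₂ of the circle 7|ω|² = x+3√3y.

By the winding number argument, the image contains the circular triangle bounded by these arcs. Its part with |ω| ≥ 1 is R₂. The map ω ↦ −1/ω preserves the first circle and sends the third to the line 3√3y = 7+x. It therefore carries the part with x ≤ 0 onto R₃. ∎

## 6. Proof of Theorem 3

The regions R₄, R₅ and R₆ were settled in Section 2. They cover the part of 𝓕 with 3√3y ≥ 7+x, and R₁, R₂ and R₃ cover the rest. By continuity of d₅ and compactness of 𝓜∪𝓣, it suffices to treat interior points of these three regions.

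Take an optimal packing, and put N₁ = |v₁|², N₂ = |v₂|² and m₀ = v₁·v₂. Then N₁ < N₂ and m₀ > 0.

If its lattice has a basis in 𝓠, then Lemma 10(1),(2) leave three possibilities for (p,q,m):

- **(I)** (N₂,N₁,m₀), which forces K ≤ 0;
- **(II)** (N₁,N₂,−m₀), which forces K ≥ 0;
- **(III)** (N₁,N₂,m₀).

### Regions R₂ and R₃

By Lemma 10, some (a,b) ∈ 𝓠 is similar to (ω,−1) if ω ∈ R₂, and to (1,ω) if ω ∈ R₃. The polynomial Φ is homogeneous in (p,q,m,w). So Proposition 8 and Lemma 10(4) give a packing with the diameter stated in the theorem.

Suppose this packing is not optimal. Then the optimal lattice is congruent to κ(ℤa+ℤb) for some κ < 1. Thue's theorem and Δ < 6 give

$$1<\kappa^{-2}<\frac{12}{5\sqrt3}<1.4.$$

By Lemma 10(4) and homogeneity,

$$\Phi_{N_2,N_1,m_0}(1)<0\ \text{ in }R_2,\qquad\Phi_{N_1,N_2,-m_0}(1)<0\ \text{ in }R_3.\tag{6}$$

In R₂ we have 2Y ≤ |2v₂−v₁| = κ|2a+b| < 5. In R₃ we have |v₂| = κ|b| < √7. By Lemma 4, the optimal contact graph is simple.

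In both regions |v₁+v₂| ≤ κ√13 < √13, so Lemma 9 excludes 𝓜 and 𝓣. By Proposition 8, the optimal lattice has its own basis in 𝓠. The parameters of this basis satisfy Φ_{p,q,m}(1) = 0.

Possibility (I) can occur only in R₂, and (II) only in R₃. Each contradicts (6).

For (III), direct expansion gives

$$\Phi_{p,q,-m}(1)-\Phi_{p,q,m}(1)=4m(9-q)(2p+7-q),$$

$$\Phi_{q,p,m}(1)-\Phi_{p,q,m}(1)=(q-p)(16-p-q-2m)(p+q-4m+2).$$

Here m > 0 and p < q, so both right-hand sides are positive by Lemma 10(1). This also contradicts (6). The formulas in R₂ and R₃ follow.

### Region R₁

This region lies in the disc K ≤ 2√3y−5, hence below the tangent to that disc at ω₀. So

$$\sqrt3\,y\le\tfrac52+\tfrac53\big(x-\tfrac12\big)\le2+x.$$

In particular, y < 5/(2√3) at interior points.

Put L′ = 5/(2y), and consider five equal steps

$$\Big(\frac{(2+x)L'}5,\ \frac12\Big).$$

They sum to L′ω modulo L′. The first coordinate lies in [√3/2, L′/2], and any two steps rise by 1. So they define a 5-packing of L′(ℤ+ℤω).

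The optimal packing therefore has Y ≤ 5/2. If Y = 5/2, then L = L′ > √3. By Lemma 4, its contact graph is simple.

Its lattice has no basis in 𝓠. In cases (I) and (III), Lemma 10(3) would give 3N₂+2N₁−8m₀ ≥ 2√3Δ, which says K ≥ 2√3y−5. In case (II) we would have K ≥ 0 > 2√3y−5. Neither holds in the interior of R₁.

By Proposition 8 and Lemma 9, the triangle 0, v₁, v₂ is congruent to a member of 𝓜∪𝓣. Conversely, every member of 𝓜∪𝓣 gives a 5-packing, by Proposition 8. Hence 1/d₅(ω) is the least L described in the theorem. ∎
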